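\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\title{When Destination Sampling Creates Navigable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Destination sampling is a rewiring rule, proposed by Sandberg and Clarke, in which a vertex that forwards a greedy search redirects its shortcut to the target with probability $p$. They asked whether the resulting graphs are navigable despite the dependencies between shortcuts, and on which base graphs the rule works.

We give a necessary and sufficient condition. On base graphs of polynomial growth, with any distance function, some $p$ gives polylogarithmic mean routing time for every sequence of searches if and only if an on-line version of the kissing number is polylogarithmic. In particular, $p\approx1/\log n$ works on all graphs of bounded doubling dimension, from any initial state. We also show that the dependencies can be destructive: there are trees of bounded doubling dimension on which no constant $p$ gives navigability, even for uniformly random searches.
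\end{abstract}

\section{Introduction}

A network is navigable if a message can be delivered in few steps by always passing it to the neighbor that is closest to the recipient. Kleinberg \cite{kleinberg} showed that a grid with random shortcuts has this property when the shortcut lengths follow one particular power law, and lacks it for every other exponent. He later asked what kind of process could lead a network to so special a state \cite{survey}.

Sandberg and Clarke \cite{sc} suggested that the searches themselves could do it. In their process, which is modeled on the Freenet peer-to-peer network, vertices copy their shortcuts from the destinations of the queries they handle. The rule is told nothing about the geometry.

\subsection{Motivation}

The paper \cite{sc} proves an $O(\log^2n)$ routing bound for a stand-in for this process, with independent shortcuts on a directed ring. It leaves two main questions. The first is whether the process itself is navigable. Its shortcuts are dependent, because one query rewires many vertices and because each shortcut affects the traffic seen by the others. The second is how widely the rule applies. The authors expected it to work on nearly any graph, and experiments with $p=0.1$ led Mogren et al.\ \cite{mogren} to suggest that it works wherever a navigable augmentation exists.

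The second question matters because real networks are not grids and real searches are not uniform. An explanation of navigability should not depend on either assumption.

\subsection{Contribution}

Our results concern the unmodified rule, with all of its dependencies.
\begin{enumerate}
\item We characterize the base graphs of polynomial growth on which the rule is navigable for all query sequences (Theorem \ref{th:main}). The upper bound holds for any initial shortcuts, for adaptively chosen queries, and already for the average over the first $n$ queries.
\item We deduce that one shortcut per vertex suffices on every graph of bounded doubling dimension (Corollary \ref{co:doubling}). With polylogarithmically many shortcuts, the growth assumption can be dropped and $p$ can be any constant (Theorem \ref{th:many}).
\item For uniform queries on the directed ring, we prove the bound $O(p^{-1}\log^4n)$ for every $p$ (Theorem \ref{th:ring}).
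\item For uniform queries, we construct trees of bounded doubling dimension on which the stationary routing time is $\exp(\Omega(\sqrt{\log n}))$ for every constant $p$, although the independent model gives $O(\log^2n)$ (Theorem \ref{th:tree}). On another family of trees it is polynomial for every $p$ (Proposition \ref{pr:spider}), which disproves the suggestion of \cite{mogren}.
\end{enumerate}
Our upper bounds do not reach the exponent $2$ that was conjectured for lattices in \cite{sc,sandberg}.

\subsection{Previous Work}

Sandberg \cite{sandberg} extended the independent analysis to Poisson--Delaunay graphs. Clauset and Moore \cite{cm} studied another search-driven rule by simulation. Chaintreau, Fraigniaud and Lebhar \cite{cfl} list the analysis of both rules as open, and prove navigability for a process in which the shortcuts perform independent random walks. Alamdari \cite{alamdari} obtains navigable grids from agents that minimize a cost. We know of no published routing bound for destination sampling itself.

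When the shortcuts may be designed, navigability can be achieved on trees \cite{fraigniaud} and in doubling dimension $O(\log\log n)$ \cite{slivkins}, but not in general in larger dimension \cite{fll}.

Redirecting the pointers along a search path recalls path reversal \cite{gst}, and our use of the logarithm of an elapsed time is in the spirit of the working-set bound for splay trees \cite{st}. Lemma \ref{le:local} is an encoding argument in the sense of \cite{mmr}. Lemma \ref{le:intervals} is a version of the edge bound for bar visibility graphs \cite{dean}, proved by the sampling method of Clarkson and Shor \cite{cs}.

\section{Navigable Small Worlds}

Let $V$ be a set of $n\ge2$ vertices, with a distance function $d:V\times V\to[0,\infty)$ that vanishes exactly on the diagonal. We assume neither symmetry nor the triangle inequality. The \emph{base graph} is a loopless digraph on $V$ in which, for all $x\ne z$, the vertex $x$ has an out-neighbor $w$ with $d(w,z)<d(x,z)$. The main example is a connected graph with its graph distance.

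Each vertex also has $k$ \emph{shortcuts} to other vertices, with repetitions allowed. Unless we say otherwise $k=1$, and $\sigma(x)$ is the head of the shortcut from $x$. A \emph{greedy walk} to $z$ moves from $x$ to the base out-neighbor or shortcut head that minimizes $d(\cdot,z)$. The distance to $z$ decreases strictly, so no vertex is repeated.

Ties are broken by a linear order on $V$, which may depend on $x$. The orders may be fixed, or drawn afresh for each query independently of everything else, which covers uniform tie-breaking. In Section \ref{se:analysis} we condition on all of them.

\section{The Algorithm}

Fix $0<p<1$ and any initial shortcuts. The rule of \cite{sc} is the following.

\begin{algorithm}[Destination sampling]
At each time $t=1,2,\dots$:
\begin{enumerate}
\item A query with source $y_t$ and destination $z_t$ arrives.
\item The greedy walk from $y_t$ to $z_t$ is performed.
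\item Each vertex of the walk other than $z_t$, independently with probability $p$, redirects a uniformly chosen one of its shortcuts to $z_t$.
\end{enumerate}
\end{algorithm}

In \cite{sc} the queries are \emph{uniform}, that is, independent and uniformly distributed on $V\times V$. We allow each query to depend in any way on the past.

\section{Analysis}\label{se:analysis}

The usual proof of navigability shows that each step has a fair chance of halving the distance to the target. This is the point at which independence is needed, and we avoid it by following a different quantity: the age of the shortcut in use. All shortcuts written by one query have the same head. If they are used often, then the vertices near that head are busy, and so their own shortcuts are young. A walk that takes many shortcuts must therefore take younger and younger ones, which cannot go on for long.

\subsection{Notation}

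Put $L=\log_2(2n)\ge2$. Let $\Delta$ be the largest out-degree of the base graph, let $B(x,r)$ be the set of vertices that can be reached from $x$ by at most $r$ base edges, and let $\beta(r)=\max_x|B(x,r)|$.

\begin{definition}
A \emph{star} of size $s$ is a sequence of distinct vertices $v_0,v_1,\dots,v_s$ such that
\[
d(v_i,v_j)\ge d(v_0,v_j)\qquad\text{whenever }0<i<j.
\]
The \emph{star number} $\kappa$ is the largest size of a star.
\end{definition}

Thus, if the points arrive in order, the center $v_0$ is a nearest predecessor of each of the others. The star number depends only on $d$. We put $m=\Delta(\kappa+1)$.

A query \emph{visits} $x$ if it takes a step from $x$. The step is a \emph{jump} if it goes to the head of a shortcut of $x$, and we then select one such shortcut as the one used. Otherwise the step is \emph{local}. Let $S$ and $J$ be the total numbers of steps and jumps in the first $n$ queries.

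Let $\tau^*(p,k)$ be the supremum, over initial shortcuts and ways of choosing the queries, of
\[
\limsup_{T\to\infty}\frac1T\,\E[\text{number of steps in the first $T$ queries}].
\]
A bound on $\E S/n$ that holds for all initial shortcuts and all queries is a bound on $\tau^*$, since it applies to each block of $n$ queries. When the queries are i.i.d., with any law, the shortcuts form a Markov chain. Its expected routing time under a stationary distribution is then at most $\tau^*$.

\subsection{Jumps}

Our first lemma makes no assumption on the distance function. Let $\Lambda_r$ be the number of jumps, in the first $n$ queries, that are immediately followed by more than $r$ local steps. Then $\Lambda_0\le S-J$, and $\Lambda_r\le S/r$ for $r>0$. Put
\[
\gamma=\frac kp\Bigl(1+\frac12+\dots+\frac1k\Bigr).
\]

\begin{lemma}\label{le:jumps}
For every $k\ge1$ and $r\ge0$,
\[
\E J\le L\bigl(\E\Lambda_r+4\gamma n\beta(r)\bigr).
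\]
\end{lemma}

\begin{proof}
A shortcut written by query $u$ is \emph{born} at time $u$. The initial shortcuts are born at time $0$. Let $N(x,s)$ be the number of queries $t$, with $s\le t\le n$, that visit $x$ while it still has a shortcut born before time $s$. Each visit replaces a uniformly chosen shortcut with probability $p$. By the coupon collector's bound,
\begin{equation}\label{eq:coupon}
\E[N(x,s)\mid\text{the history before time }s]\le\gamma.
\end{equation}

Consider a jump of query $t$ that uses a shortcut born at time $u$. Call it a \emph{break} in each of the following cases:
\begin{enumerate}
\item $u=0$;
\item it is the last jump of the query;
\item it is immediately followed by more than $r$ local steps;
\item none of the above holds, and the next jump uses a shortcut born at time $u$ or earlier.
\end{enumerate}
The first three cases occur at most $\sum_xN(x,1)$, $n$ and $\Lambda_r$ times, respectively. Outside these cases the jump lands at $z_u$, and the next jump is from some $x\in B(z_u,r)$. The triple $(u,x,t)$ determines the jump. In the fourth case $t$ is counted by $N(x,u+1)$. Since $z_u$ is known at time $u$, we may apply (\ref{eq:coupon}) and obtain
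\[
\E[\text{number of breaks}]\le\gamma n+n+\E\Lambda_r+\gamma n\beta(r).
\]

The \emph{level} of the jump is $i=\lfloor\log_2(t-u)\rfloor$. There are at most $L$ possible levels. If the jump is not a break, then the next jump has level at most $i$. Call the jump \emph{flat} if the two levels are equal. In that case $t\ge u+2^i$, while the birth time $u'$ of the next shortcut satisfies
\[
u'\le t-2^i<u+2^i.
\]
So $t$ is counted by $N(x,u+2^i)$. Summing (\ref{eq:coupon}) over $u$, $x$ and $i$ shows that the expected number of flat jumps is at most $L\gamma n\beta(r)$.

Finally, cut the list of jumps of each query after every break. Each piece consists of one break, some flat jumps, and at most $L-1$ jumps after which the level drops. Hence $J$ is at most $L$ times the number of breaks plus the number of flat jumps. The lemma follows.
\end{proof}

\subsection{Local Steps}

Consider a visit to $x$ with destination $z$, and let $w$ be the base out-neighbor that the greedy rule prefers. Say that a vertex $v$ \emph{serves} the visit if $v=z$ or $d(v,z)<d(w,z)$. If $x$ has a shortcut to such a vertex, then the step is a jump.

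\begin{lemma}\label{le:serve}
Among any $m+1$ visits to the same vertex, there is one whose destination serves a later one.
\end{lemma}

\begin{proof}
Some $\kappa+2$ of the visits have the same $w$. If the claim fails, their destinations are distinct, so at least $\kappa+1$ of them differ from $w$. Taken in order of arrival, these form a star with center $w$, a contradiction.
\end{proof}

If the list of visits to a vertex were fixed in advance, this would produce many jumps. In fact the list depends on the earlier rewirings of that same vertex. However, a shortcut changes the course of a walk only by causing a jump. There are few histories with few jumps, and we can sum over all of them.

\begin{lemma}\label{le:local}
If $k=1$, then
\[
\E S\le A\,(n+\E J),\qquad\text{where}\quad A=\frac{4L}{p(1-p)^{2m}}.
\]
\end{lemma}

\begin{proof}
Toss an independent coin with heads probability $p$ for every pair $(t,x)$, and let query $t$ rewire $x$ if it visits $x$ and this coin shows heads.

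The \emph{record} of the process is the word that lists each pair $(y_t,z_t)$, for $t\le n$, followed by the tail--head pairs of the jumps of that query. It has $n+J$ letters from an alphabet of size $2n^2$. It determines all the walks, since a local step depends only on the time, the vertex and the destination.

Fix a possible record $\rho$, with $S_\rho$ steps and $J_\rho$ jumps. Cut the list of visits that it prescribes at each vertex into blocks of $2m$ consecutive visits, and discard the remainder. At least $S_\rho/(2m)-n-J_\rho$ blocks contain no jump.

In such a block, call a visit \emph{useful} if its destination serves a later visit in the block. By Lemma \ref{le:serve}, at most $m$ visits are not useful. Consider the event that exactly one of the $2m$ coins of the block shows heads, and that this coin belongs to a useful visit. Its probability is at least
\[
\theta=mp(1-p)^{2m-1},
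\]
and $\theta\le1/2$ because $2\theta$ is a binomial probability. If the event occurs, the record cannot be $\rho$, since the shortcut written by the useful visit would force a jump later in the block. For fixed $\rho$, different blocks involve disjoint sets of coins. Therefore
\[
\PR(\text{the record is }\rho)\le\exp\Bigl(-\theta\Bigl(\frac{S_\rho}{2m}-n-J_\rho\Bigr)\Bigr).
\]
Since $\sum_\rho(4n^2)^{-(n+J_\rho)}\le\sum_{j\ge1}2^{-j}=1$, it follows that
\[
\E\exp\Bigl(\theta\Bigl(\frac S{2m}-n-J\Bigr)-(n+J)\ln(4n^2)\Bigr)\le1.
\]
By Jensen's inequality the exponent has mean at most zero. Since $\theta+\ln(4n^2)\le2L$, we get $\E S\le(4mL/\theta)(n+\E J)\le A(n+\E J)$.
\end{proof}

\begin{theorem}\label{th:upper}
Let $k=1$ and $R=8L^2p^{-1}(1-p)^{-2m}$. For every base graph, distance function, set of initial shortcuts and way of choosing the queries,
\[
\frac{\E S}n\le\frac{5R\,\beta(R)}p.
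\]
\end{theorem}

\begin{proof}
We have $R=2AL$ and $\gamma=1/p$. Lemma \ref{le:local}, and Lemma \ref{le:jumps} with $r=R$, give
\[
\E S\le An+\frac{AL}R\,\E S+\frac{4ALn\beta(R)}p
=An+\frac12\,\E S+\frac{2Rn\beta(R)}p.
\]
As $S\le n^2$ is bounded and $2A\le R$, the theorem follows.
\end{proof}

With more shortcuts, the growth of the base graph plays no role and $p$ need not be small.

\begin{theorem}\label{th:many}
If $k\ge3mL$, then in the same generality
\[
\frac{\E S}n\le\frac{9Lk(1+\ln k)}p.
\]
\end{theorem}

\begin{proof}
Mark each shortcut that is written by a visit whose step was local. Suppose that two marked shortcuts are present at a vertex at the same time. The older one was present during the visit that wrote the younger one, so its head did not serve that visit. By Lemma \ref{le:serve}, no vertex ever has more than $m$ marked shortcuts.

Each local step creates a marked shortcut with probability $p$, and each step destroys one with probability at most $pm/k$. Hence
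\[
p\,\E[S-J]\le nm+\frac{pm}k\,\E S.
\]
Now use Lemma \ref{le:jumps} with $r=0$. Since $(L+1)m\le k/2$,
\[
\E S\le(L+1)\,\E[S-J]+4L\gamma n\le\frac{nk}{2p}+\frac12\,\E S+4L\gamma n.
\]
So $\E S\le9L\gamma n$.
\end{proof}

\subsection{The Characterization}

Conversely, a large star yields queries that the rule cannot learn to handle.

\begin{theorem}\label{th:lower}
Let $r\ge1$ be an integer. If $\kappa\ge13k^2\beta(r)^3$, then $\tau^*(p,k)\ge r/4$ for every $p$. This bound is achieved by a fixed periodic sequence of queries.
\end{theorem}

\begin{proof}
Let $v_0,\dots,v_\kappa$ be a star. Write $\beta=\beta(r)$ and $B=B(v_0,r)$. Each period has two parts.

In the first part, for each $x\in B$, we send $M=\lceil(k/p)\ln(4k\beta)\rceil$ queries from $x$ to a base out-neighbor of $x$. These walks have one step. With probability at least $1-k\beta e^{-Mp/k}\ge3/4$, every shortcut from $B$ afterwards duplicates a base edge.

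In the second part, for each $j$ with $v_j\notin B$, in increasing order, we send $N=\lceil1/(4p\beta)\rceil$ queries from $v_0$ to $v_j$. Consider one of them. The probability that an earlier copy of it in this period rewired a vertex of $B$ is at most $(N-1)p\beta\le1/4$. So with probability at least $1/2$, every shortcut from $B$ either duplicates a base edge or points to some $v_i$ with $0<i<j$. The walk never moves to such a $v_i$, because $d(v_i,v_j)\ge d(v_0,v_j)$. It therefore follows base edges until it leaves $B$, and takes more than $r$ steps.

The first part has at most $\beta M\le3k^2\beta^2/p$ queries, since $\ln(4x)\le3x/2$ for $x\ge1$. The second has at least $(\kappa-\beta)N\ge3k^2\beta^2/p$. So at least half of all queries have expected length at least $r/2$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Consider a family of base graphs and distance functions such that, for some constant $C$, we have $\beta(r)\le(rL)^C$ for all $r\ge1$. The following are equivalent, where $p$ and $k$ may depend on the member of the family.
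\begin{enumerate}
\item[(a)] The star number is polylogarithmic in $n$.
\item[(b)] For some $p$, the routing time $\tau^*(p,1)$ is polylogarithmic.
\item[(c)] For some $p$ and some polylogarithmic $k$, the routing time $\tau^*(p,k)$ is polylogarithmic.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Since $\Delta\le\beta(1)$, the number $m$ is polylogarithmic. Take $p=1/(2m)$. Then $(1-p)^{2m}\ge1/4$, so Theorem \ref{th:upper} applies with $R\le64mL^2$ and gives (b). Clearly (b) implies (c). If (c) holds, Theorem \ref{th:lower} with $r=\lfloor4\tau^*(p,k)\rfloor+1$ gives $\kappa<13k^2\beta(r)^3$, which implies (a).
\end{proof}

A metric has \emph{doubling dimension} at most $\alpha$ if every ball can be covered by at most $\lambda=2^\alpha$ balls of half the radius.

\begin{corollary}\label{co:doubling}
On connected undirected graphs whose graph distance has doubling dimension at most $\alpha$,
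\[
\tau^*(1/L,1)=O_\alpha(L^{4+3\alpha}).
\]
For bounded $\alpha$, the routing time $\tau^*(p,1)$ is polylogarithmic whenever $L^{-O(1)}\le p\le O(\log L/L)$. For $\alpha=O(\log\log n)$ and constant $p$, the routing time $\tau^*(p,k)$ is polylogarithmic for some polylogarithmic $k$.
\end{corollary}

\begin{proof}
The points of a star whose distance from the center lies in $[r,2r)$ are at mutual distance at least $r$. They can be covered by $\lambda^3$ balls of radius $r/4$, so there are at most $\lambda^3$ of them. Thus $\kappa\le\lambda^3L$. A ball of radius less than $1$ is a single point, so $\beta(r)\le\lambda r^\alpha$ for $r\ge1$, and $\Delta\le\lambda$. Hence $m\le2\lambda^4L$. Now apply Theorems \ref{th:upper} and \ref{th:many}, using $(1-p)^{-2m}\le16^{pm}$ for $p\le1/2$.
\end{proof}

\subsection{The Directed Ring}

The directed ring has $\kappa=n-1$, as one sees by listing the vertices in decreasing distance from a center. So some query sequences are slow there. For uniform queries, however, Lemma \ref{le:local} has a substitute that holds for all $p$.

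\begin{theorem}\label{th:ring}
On the directed ring with uniform queries, $\E S/n\le19L^4/p$ for every $p$ and all initial shortcuts. In particular, this bounds the expected routing time under the stationary distribution.
\end{theorem}

\begin{proof}
Let $\Phi=\sum_x\log_2d(x,\sigma(x))$, so that $0\le\Phi\le nL$. Fix the shortcuts, the source and a vertex $x$. A walk to $z$ moves from $v$ to $\sigma(v)$ if this vertex lies in the arc $(v,z]$, and to the next vertex of the ring otherwise. So if the walk to $z$ visits $x$, then the walk to any $z'\in(x,z]$ also does.

Put $s=d(x,\sigma(x))$. The destinations that cause a local step from $x$ are therefore those with $d(x,z)\in\{1,\dots,c\}$, for some $0\le c<s$. By the inequality of arithmetic and geometric means,
\[
\sum_{j=1}^c\log_2\frac sj\ge\log_2\frac{(c+1)^c}{c!}\ge c.
\]
Since the destination is uniform, the rewirings at local steps lower $\Phi$ in expectation by at least $p$ times the expected number of local steps. A rewiring at a jump raises $\Phi$ by at most $L-1$. Summing over $n$ queries gives $p\,\E[S-J]\le p(L-1)\E J+nL$, that is,
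\[
\E S\le L\,\E J+\frac{nL}p.
\]
Apply Lemma \ref{le:jumps} with $r=2L^2$ and $\beta(r)\le r+1$. This gives
\[
\frac{\E S}n\le\frac{16L^4+8L^2+2L}p\le\frac{19L^4}p.\qedhere
\]
\end{proof}

\section{Dependencies}

In this section the base graph is undirected, $d$ is its graph distance, $k=1$ and the queries are uniform. We write $\tau$ for the expected routing time under a stationary distribution of the chain.

For any set $Q$ of pairs of vertices, the expected number of shortcuts in $Q$ is constant in time. Equating losses and gains for one query, with destination $z$, gives
\begin{equation}\label{eq:balance}
\E\,\#\{x\text{ visited}:(x,\sigma(x))\in Q\}
=\E\,\#\{x\text{ visited}:(x,z)\in Q\}.
\end{equation}

\subsection{The Independent Case}

For comparison, we first treat the simplified model of \cite{sc}. Let $h(x,U)$ be the probability that a query visits $x$ and has its destination in $U$. Independent shortcuts are \emph{balanced} if $\PR(\sigma(x)\in U)=h(x,U)/h(x,V)$ for all $x$ and $U$. As in \cite{sc}, such a distribution exists by Brouwer's theorem.

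\begin{proposition}\label{pr:indep}
In doubling dimension at most $\log_2\lambda$, independent balanced shortcuts give an expected routing time of at most $\lambda^3L^2$.
\end{proposition}

\begin{proof}
As in Corollary \ref{co:doubling}, divide $V\setminus\{x\}$ into at most $\lambda^3L$ cells, each with diameter at most half its distance from $x$. A step from $x$ at least halves the distance to $z$ if $\sigma(x)$ and $z$ lie in the same cell. A walk has at most $L$ such steps. The destination, and whether $x$ is visited, are jointly independent of $\sigma(x)$. By the Cauchy--Schwarz inequality,
\[
L\ge\sum_x\sum_{\text{cells }U}\frac{h(x,U)^2}{h(x,V)}\ge\frac1{\lambda^3L}\sum_xh(x,V).
\]
The last sum is the expected routing time.
\end{proof}

\subsection{Constant Rewiring Probability}

The true process can behave very differently. When $p$ is constant, the shortcuts along a long path come from only the last few queries that traversed it. The next lemma makes this precise.

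\begin{lemma}\label{le:intervals}
Let $w\ge1$ be an integer. In a sequence of $N$ intervals of integers, call a pair \emph{$w$-visible} if its members have a common point that lies in fewer than $w$ of the intervals between them in the sequence. There are at most $9wN$ such pairs.
\end{lemma}

\begin{proof}
First let $w=1$. For a visible pair, take the least common point $x$ that no interval between them contains. Either $x$ is the left end of one of the two members, or $x-1$ is the right end of an interval between them. In each of these three cases, the interval just named determines $x$ and the pair. So there are at most $3N$ pairs.

In general, keep each interval independently with probability $1/w$. A $w$-visible pair becomes a $1$-visible pair with probability at least $w^{-2}(1-1/w)^{w-1}\ge1/(ew^2)$. So the number of $w$-visible pairs is at most $ew^2\cdot3N/w\le9wN$.
\end{proof}

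\begin{theorem}\label{th:tree}
There are constants $c,C>0$ and an infinite family of trees, of bounded degree and bounded doubling dimension, on which
\[
\tau\ge\exp\bigl(c\sqrt{p\log n}\bigr)\qquad\text{whenever}\quad p\ge\frac{C(\log\log n)^2}{\log n}.
\]
\end{theorem}

Together with Corollary \ref{co:doubling}, this determines how large $p$ may be for the rule to work on all doubling graphs, up to a factor of order $\log\log n$.

\begin{proof}
\emph{The trees.} Take the complete $16$-ary tree of depth $j$, with its leaves on level $0$. Replace each edge between levels $i$ and $i+1$ by a path of length $2^i$, and call the result $F(j)$. The \emph{height} of a vertex is its distance to the leaves below it, so level $i$ has height $h_i=2^i-1$. At most $16^j8^{-i}$ vertices have height in $[h_i,h_{i+1})$.

Let $q=16^g$, with $g$ large. Let $F_0$ be a copy of $F(q)$, and let $F_1,\dots,F_q$ be copies of $F(q-g)$. Put $D_j=2^{q+j}$. Attach a path of length $D_q$, the spine, to the root of $F_0$. For $1\le j\le q$, join the spine vertex at distance $D_j$ from that root to the root of $F_j$ by a path of length $2D_j$. Call the vertices outside $F_0,\dots,F_q$ \emph{connectors}. There are at most $5\cdot4^q$ of them, and $16^q\le n\le3\cdot16^q$.

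The degrees are at most $17$. To check the doubling property, consider a branch vertex whose nearest other branch vertex is at distance $\delta$. By construction, at most two of its branches have depth greater than $5\delta$. Now remove all leaves, $r$ times in succession. If anything remains, every vertex is within distance $r$ of the remaining tree, whose branch vertices are at least $r/5$ apart. If nothing remains, the diameter is at most $2r$. In both cases every ball of radius $4r$ is covered by a bounded number of balls of radius $2r$.

Call a query \emph{outbound} if its destination $z$ lies in some $F_j$ with $j\ge1$. For such a $z$, the construction has three properties:
\begin{itemize}
\item on $F_0$, the distance to $z$ is a constant minus the height;
\item every vertex of $F_j$ is closer to $z$ than every vertex of $F_0$;
\item for $i\ne0,j$, no vertex of $F_i$ is closer to $z$ than any vertex of $F_0$.
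\end{itemize}
For the third, let $D=\min(D_i,D_j)$. The paths to $z$ from $F_0$ and from $F_i$ both pass through the spine vertex at distance $D$. This vertex is within $2D$ of every point of $F_0$, and at least $2D$ from $F_i$.

Put $a=3g$, so that $2^a=q^{3/4}$, and put $b=\lfloor\sqrt{pq}/100\rfloor$. If $C$ is large, then $a<b<q$. Call a vertex \emph{low} if it is in $F_0$ and has height less than $h_b$. We will show that a constant fraction of the queries climb from height $h_a$ to height $h_b$ one edge at a time.

\emph{Few shortcuts lead upward.} Call a pair $(x,v)$ a \emph{ladder} if $x$ is low, and $v$ is either a connector or a vertex of $F_0$ whose height is at least $h_a$ and at least that of $x$.

The vertices of $F_0$ of a given height have at most $q+1$ different distances to a given $z\in F_0$, because the highest point of the connecting path is an endpoint or lies on one of the levels $1,\dots,q$. They all have the same distance to a given connector. A walk visits at most one vertex at each distance from its destination. So by (\ref{eq:balance}), the expected number of visits per query to vertices whose shortcut is a ladder is at most
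\begin{equation}\label{eq:ladders}
\sum_{i\ge a}8^{-i}(q+1)2^{i+1}+5\cdot4^{-q}\,2^b=O(q^{-1/2}).
\end{equation}

\emph{A query finds few different destinations.} For an outbound query, let $X$ be the number of trees among $F_1,\dots,F_q$ into which it finds a shortcut at a low vertex. For other queries let $X=0$. We claim that
\begin{equation}\label{eq:few}
\E X\le q^{3/4}+1+\frac{54b^2}p.
\end{equation}

For $a\le i<b$, a vertex on level $i$ of $F_0$ and the $2^i-1$ vertices above it form a \emph{stretch}. A \emph{segment} is a maximal part of an outbound walk that runs through consecutive vertices of one stretch. A segment ends at the top of its stretch, at a ladder, or with a jump into the tree of the destination. After such a jump the walk never returns to $F_0$. Since the heights visited in $F_0$ increase, (\ref{eq:ladders}) shows that the expected number of segments per query is at most $b+2$.

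Run the stationary process for $T$ queries. Say that a segment \emph{sees} an earlier one if it finds a shortcut written by that segment. The sum of the $T$ values of $X$ is at most $Th_a$, plus the number of pairs in which one segment sees another, plus the number of times an initial shortcut is found. The last term has mean at most $n/p$.

Let $w=\lceil b/p\rceil$, and apply Lemma \ref{le:intervals} to the segments in each stretch. The expected number of $w$-visible pairs is at most $9w(b+2)T\le54b^2T/p$. In any other pair in which one segment sees another, the shortcut in question has survived $w$ visits. The segments contain at most $2^bT$ visits in all. Each writes a shortcut with probability $p$. This shortcut survives $w$ visits with probability at most $(1-p)^w\le e^{-b}$, and is then found at most $1/p$ more times in expectation. So the expected number of these other pairs is at most $2^be^{-b}T\le T$. Dividing by $T$ and letting $T\to\infty$ proves (\ref{eq:few}).

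\emph{Many queries are slow.} Call an outbound query a \emph{probe} if its source is a leaf of $F_0$. This has probability at least $1/9$. Condition on the query being a probe, and fix the shortcuts, the tie-breaking orders and the source. The index $j$ of the tree containing the destination is still uniform on $\{1,\dots,q\}$.

Let $W$ be the walk from the source that is greedy for height and ignores shortcuts leaving $F_0$. Stop it at the first vertex that is not low, or whose shortcut is a ladder. Let $M$ be the number of trees among $F_1,\dots,F_q$ that receive a shortcut from a vertex of $W$ other than the last. Neither $W$ nor $M$ depends on the destination.

By the three properties above, the probe follows $W$ until it finds a shortcut into $F_j$. So it leaves $W$ early with probability $M/q$. If $F_j$ is the $i$th tree to appear along $W$, then $X\ge i$, and if it does not appear, then $X\ge M$. The conditional mean of $X$ is therefore at least $M/2$. Averaging, a probe leaves $W$ early with probability at most $18\,\E X/q$. By (\ref{eq:few}) and the choice of $b$, this is at most $1/4$ for large $q$.

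By (\ref{eq:ladders}), the probability that a probe finds a ladder is also at most $1/4$ for large $q$. If neither event occurs, the probe climbs from height $h_a$ to height $h_b$ along base edges. Hence
\[
\tau\ge\frac19\cdot\frac12\,(h_b-h_a)\ge\frac{2^b}{36}.
\]
Since $q=\Theta(\log n)$ and $b>3g$ is large, the theorem follows.
\end{proof}

\subsection{Arbitrary Rewiring Probability}

Without the doubling property, uniform queries can be slow for every $p$. The following example is a tree, so it has a navigable augmentation \cite{fraigniaud}.

\begin{proposition}\label{pr:spider}
Let the base graph consist of $s^2$ paths of length $s$, called legs, joined at a common end $o$. Then $\tau=\Omega(n^{1/6})$, uniformly in $p$.
\end{proposition}

\begin{proof}
Here $n=s^3+1$, and we assume $s\ge3$. The \emph{depth} of a vertex is its distance from $o$. Let $W$ be the greedy walk from the source to $o$, and let $Y\le s$ be its length. The walk to $z$ begins with $W$, unless $z\ne o$ lies in the leg of the source or of the head of a shortcut found by $W$. Given the shortcuts, $W$ and the depth of $z$, this exception has probability at most $(s+1)/s^2\le1/2$. So $\tau\ge\E Y/2$. Since no walk is longer than $2s$, a query whose destination has depth $i$ has expected length at most $\E Y+i+3$.

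Let $r=\lceil2\E Y\rceil+1$, so that $\PR(Y<r)\ge1/2$. A uniform vertex has depth less than $r$ with probability at most $r/s$. If $Y<r$ and the source has depth at least $r$, then $W$ uses a shortcut whose head has depth less than $r$. Apply (\ref{eq:balance}) to the set of all pairs with such a head. This gives
\[
\frac12\Bigl(\frac12-\frac rs\Bigr)\le\frac rs\,(\E Y+r+2)\le\frac{3r^2}s.
\]
Hence $r\ge\sqrt s/4$, and $\tau\ge(r-2)/4=\Omega(\sqrt s)$.
\end{proof}

\section{Conclusion}

Destination sampling does create navigable networks, and it needs neither a lattice, uniform demand nor independence to do so. Among base graphs of polynomial growth, the star number decides whether it works for all query sequences. The dependencies are nevertheless a real obstacle: with one shortcut per vertex, $p$ must in general decrease almost as fast as $1/\log n$.

Several questions remain. We have not proved the conjectured $O(\log^2n)$ bound on lattices. Our upper bounds become weak when $1/p$ is more than polylogarithmic, and they do not cover one shortcut with constant $p$ on undirected lattices. It would also be interesting to characterize the graphs on which the rule works for uniform queries alone. The directed ring shows that the star number is not the right parameter for that problem.

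\end{document}
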